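\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\NS}{\textup{NS}}
\newcommand{\Spec}{\textup{Spec}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms of order 66 over an arbitrary base]{K3 surfaces with an automorphism of order 66 over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Keum proved that over an algebraically closed field of characteristic $p\neq 2,3$ there is only one K3 surface with a cyclic action of order 66. We prove uniqueness over every base scheme: the moduli stack over $\bbZ$ of K3 surfaces with an automorphism of order 66 is a $\bbZ/66$-gerbe over $\Spec\bbZ[\zeta_{66}]$. We prove the analogue for all twelve orders for which the complex action is unique, and find the primes that must be inverted. We also determine the number fields whose ring of integers carries a K3 surface with an automorphism of order 66. Their least degree is 1320.
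\end{abstract}

\maketitle

A \emph{K3 surface over a scheme} $S$ is a smooth proper algebraic space $X\to S$ whose geometric fibres are K3 surfaces. A \emph{pair of order} $N$ over $S$ consists of such an $X$ and an $S$-automorphism $g$, with $g^N=1$, that has order exactly $N$ on every geometric fibre. The automorphism multiplies the relative 2-forms by a unit $\eps(g)\in\Gamma(S,\calO_S)$, its \emph{multiplier}. Over a field of characteristic $p$, one calls $g$ \emph{symplectic} if $\eps(g)=1$, \emph{purely non-symplectic} if $\eps(g)$ has order $N$, \emph{tame} if $p\nmid N$, and \emph{wild} if $p\mid N$. We write $\Phi_N$ for the $N$-th cyclotomic polynomial and $\zeta_N$ for a primitive $N$-th root of unity.

The example of Dolgachev and Kond\=o \cite{Ko},
\begin{equation}\label{X66}
X_{66}:\ y^2+x^3+t^{12}-t=0,\qquad g_{66}(x,y,t)=(\zeta_{66}^2x,\,\zeta_{66}^3y,\,\zeta_{66}^6t),
\end{equation}
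is a pair of order 66 over $\bbZ[\zeta_{66},1/66]$. Keum \cite{K66} proved that it gives the only cyclic action of order 66 over an algebraically closed field of characteristic $p\neq 2,3,11$, and that there is also exactly one for $p=11$. For $p=2,3$ he recorded examples due to Sch\"utt and suggested that they are unique too.

The three wild examples are fibres of one family. For $r=3,11$ put
$$f_r(x)=\frac{\big((\zeta_r-1)x+1\big)^r-1}{(\zeta_r-1)^r}\in\bbZ[\zeta_r][x].$$
This monic polynomial is invariant under $x\mapsto\zeta_rx+1$ and is congruent to $x^r-x$ modulo $\zeta_r-1$. At the primes of $\bbZ[\zeta_{66}]$ dividing 66, a pair of order 66 is given by
\begin{equation}\label{Y66}
y^2-y=f_3(x)+f_{11}(t),\qquad g(x,y,t)=(\zeta_3x+1,\,1-y,\,\zeta_{11}t+1).
\end{equation}
The polynomials $f_r$ come from Kummer--Artin--Schreier theory \cite{SOS}. Mixed characteristic K3 families of this kind appear in Matsumoto \cite[\S7]{Ma}.

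Our first result says that, \'etale locally and up to the choice of a generator, \eqref{X66} and \eqref{Y66} account for all pairs of order 66 over all schemes.

\begin{theorem}\label{main1} Let $S$ be any scheme.
\begin{enumerate}
\item The multiplier of a pair of order $66$ over $S$ is a root of $\Phi_{66}$. Every root of $\Phi_{66}$ in $\Gamma(S,\calO_S)$ is, \'etale locally on $S$, the multiplier of such a pair.
\item Two pairs of order $66$ over $S$ with the same multiplier are isomorphic \'etale locally on $S$. The automorphism group scheme of $(X,g)$ is the constant group $\langle g\rangle$.
\end{enumerate}
In other words, the stack of pairs of order $66$ is a $\bbZ/66$-gerbe over $\Spec\bbZ[\zeta_{66}]$.
\end{theorem}

When $S$ is the spectrum of an algebraically closed field, this gives the two theorems of \cite{K66} and extends them to $p=2,3$.

A theorem of this kind is possible only for those $N$ for which there is exactly one complex $(X,\langle g\rangle)$ of order $N$. These $N$ form the set $\Sigma$ in the first row of the following table (Proposition \ref{complex}). The second row defines an integer $D_N$.
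$$\begin{array}{c|cccccccccccc}
N&13&17&19&25&33&40&44&48&50&54&60&66\\ \hline
D_N&13&17&19&5&1&2&11&2&5&3&30&1
\end{array}$$
The order 60 is special, because its example is not purely non-symplectic:
$$X_{60}:\ y^2+x^3+t^{11}-t=0,\qquad g_{60}(x,y,t)=(\zeta_{60}^2x,\,\zeta_{60}^3y,\,\zeta_{60}^6t).$$
In all twelve cases, uniqueness persists over every base.

\begin{theorem}\label{main2} Let $N\in\Sigma$.
\begin{enumerate}
\item If a pair of order $N$ exists over a scheme $S$, then $D_N$ is invertible on $S$.
\item Let $N\neq 60$ and let $S$ be a scheme over $\bbZ[1/D_N]$. The multiplier of a pair of order $N$ over $S$ is a root of $\Phi_N$, every root occurs \'etale locally, and two pairs with the same multiplier are \'etale locally isomorphic. Thus the stack of pairs of order $N$ is a gerbe over $\Spec\bbZ[\zeta_N,1/D_N]$.
\item If $(X,g)$ is a pair of order $60$ over $S$, then $(X,\langle g\rangle)\cong(X_{60},\langle g_{60}\rangle)$ \'etale locally on $S$.
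\end{enumerate}
\end{theorem}

Over $\bbC$, uniqueness is due to Kond\=o \cite{Ko}, Machida--Oguiso \cite{MO}, Oguiso--Zhang \cite{OZ}, Keum and Brandhorst \cite{Br}. The complete count of purely non-symplectic actions is due to Brandhorst--Hofmann \cite{BH}. Over algebraically closed fields of positive characteristic, Keum also treated the tame orders 40, 50 and 60 \cite{K40,K50,K60}. Jang \cite{J} treated purely non-symplectic automorphisms with $N\in\Sigma\setminus\{48,54,60\}$ and $p\nmid 2N$. From Jang we take the idea of deducing uniqueness from a lift to characteristic 0. The main new step is to compute the whole deformation ring of a wild pair, which turns out to be generated by the multiplier. The eigenvalue and fibration arguments follow the methods of \cite{K,K66}.

The gerbe in Theorem \ref{main1} has no global section. We determine the rings of integers over which it acquires one. (Without an automorphism, K3 surfaces exist over much smaller number rings \cite{Sch}.)

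\begin{theorem}\label{main3} Let $K=\bbQ(\zeta_{66})$ and let $L$ be a number field. A pair of order $66$ exists over $\calO_L$ if and only if $K\subset L$ and the following holds: whenever $x\in L^\times$ generates the $66$th power of a fractional ideal, ${\rm N}_{L/K}(x)$ is the product of a real unit of $K$ and a $66$th power in $K$.

The degree $[L:\bbQ]$ of such a field is divisible by $1320$, and the degree $1320$ occurs.
\end{theorem}

\begin{remark} Equality of the multipliers is needed in Theorem \ref{main1} even if one compares only the groups $\langle g\rangle$. For $p=3,11$ the polynomial $\Phi_{66}$ has non-constant roots in $k[\delta]/(\delta^2)$, so the pair has non-trivial first order deformations. We do not address the other question raised in \cite{K66}, whether 66 is the largest finite order when $p=2,3$.
\end{remark}

\bigskip

{\bf Notation}

\bigskip
In Sections 1--5, $(X,g)$ is a pair of order $N$ over an algebraically closed field $k$ of characteristic $p\ge 0$.
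\begin{itemize}
\item $H=H^2_{\rm et}(X,\bbQ_l)$ with $l\ne p$; eigenspaces are taken over $\overline{\bbQ}_l$;
\item $P_g$ : the characteristic polynomial of $g^*$ on $H$;
\item $X^g$ : the fixed locus, and $e(g):=2+\Tr(g^*|H)$;
\item $N=nq$, where $q$ is the $p$-part of $N$ ($q=1$ if $p=0$);
\item $g=hu$, where $h$ and $u$ are powers of $g$ of orders $n$ and $q$;
\item $\chi:=\eps(g)=\eps(h)\in k^\times$, and $m$ is the order of $\chi$;
\item $W$ : the ring of Witt vectors of $k$, when $p>0$;
\item $U$ : the even unimodular hyperbolic plane, and $\phi$ : the Euler function.
\end{itemize}

\section{Preliminaries}

We collect the known results on automorphisms that will be used.

\begin{proposition}\label{integral}$($\cite[Proposition 2.1, Theorem 1.4]{K}$)$
The polynomial $P_g$ has integer coefficients and is divisible by $\Phi_1$. The least common multiple of the orders of its roots is $N$. If $p>0$, then $P_g$ is also the characteristic polynomial of $g^*$ on $H^2_{\rm crys}(X/W)$.
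\end{proposition}

\begin{proposition}\label{sym}$($\cite{DK}, \cite[Proposition 2.5, Lemma 2.6]{K}$)$
A tame symplectic automorphism $s$ has order at most $8$. If its order is $2,3,4,5$, then $X^s$ consists of $8,6,4,4$ points and $\dim H^s=14,10,8,6$, respectively. If its order is $4$, the eigenvalue $-1$ has multiplicity $6$.
\end{proposition}

\begin{proposition}\label{trace}$($\cite[Theorem 3.2]{DL}$)$
The locus $X^h$ is smooth, and $e(g)$ is the alternating trace of $u^*$ on $H^*_{\rm et}(X^h,\bbQ_l)$.
\end{proposition}

\begin{proposition}\label{orders}$($\cite[Main Theorem]{K}$)$
Let $N\in\Sigma$ and $p>0$, and assume $p\ge5$ or $p\nmid N$. A pair of order $N$ exists over $k$ if and only if $p\nmid D_N$.
\end{proposition}

\begin{proposition}\label{cremona}$($\cite[Theorem 1]{Do}$)$
A rational surface in characteristic $p>0$ has no birational automorphism of order $p^3$.
\end{proposition}

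The next lemma restricts the eigenvalues of $g$ when a tame power is symplectic.

\begin{lemma}\label{perm} Let $r\in\{2,3,5\}$ be a divisor of $N$ different from $p$, and let $r^b$ be the $r$-part of $N$. Let $s$ and $v$ be powers of $g$ of orders $r$ and $N/r^b$, and assume that $s$ is symplectic. Let $C$ be the $\zeta_r$-eigenspace of $s^*$, and let $\Pi$ be the permutation representation of $\langle v\rangle$ on $X^s$.
\begin{enumerate}
\item $\dim C=\dim\Pi=24/(r+1)$. The characteristic polynomial of $v^*$ on $C$ is the $r^{b-1}$-th power of a polynomial with integer coefficients.
\item As representations of $\langle v\rangle$,
$$H^s\oplus{\bf 1}\oplus{\bf 1}\cong\Pi\oplus C.$$
In particular, every eigenvalue of $v^*$ on $H$ occurs on $\Pi$ or on $C$.
\end{enumerate}
\end{lemma}

\begin{proof} The dimensions follow from Proposition \ref{sym}. The factors of $P_g$ on which $s^*\ne1$ are the $\Phi_{r^ba}$ with $r\nmid a$. Each contributes $\Phi_a^{r^{b-1}}$ to the characteristic polynomial of $v^*$ on each of the $r-1$ non-trivial eigenspaces of $s^*$. This proves (1), and shows that these eigenspaces are isomorphic as representations of $\langle v\rangle$. Hence
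$$e(sv^j)=2+\Tr(v^{j*}|H^s)-\Tr(v^{j*}|C).$$
By Proposition \ref{trace}, the left side is the number of points of $X^s$ fixed by $v^j$. This proves (2).
\end{proof}

\section{Equivariant deformations}

In this section $p>0$ and $N$ is arbitrary. The surface $X$ has no non-zero vector field, and its deformation functor is pro-represented by $A=W[[t_1,\dots,t_{20}]]$ \cite{De}. The group $\langle g\rangle$ acts on $A$. The automorphism $g$ extends to a deformation exactly when the class of the deformation is fixed by $g$, and the extension is then unique. So the deformations of the pair are pro-represented by
\begin{equation}\label{R}
R=A/(gt_1-t_1,\dots,gt_{20}-t_{20}).
\end{equation}

\begin{lemma}\label{tamelift} If $\chi\neq1$, the universal deformation is the completion of a projective pair of order $N$ over $R$. If moreover $g$ is tame, the pair lifts to $W$.
\end{lemma}

\begin{proof} Take a $g$-invariant ample class on $X$. Since $H^1(X,\calO_X)=0$, an extension of this class to a deformation of the pair is unique, hence invariant. The obstruction to extending it along a further small extension with ideal $J$ is therefore an invariant element of $H^2(X,\calO_X)\otimes J$. As $g$ acts on this space by $\chi^{-1}\neq1$, the obstruction vanishes. Grothendieck's existence theorem gives the first assertion.

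If $g$ is tame, we can choose the $t_i$ to be eigenvectors of $g$. Then \eqref{R} is a power series ring over $W$.
\end{proof}

Let $M\subset H^2_{\rm crys}(X/W)$ be the eigenspace of $h^*$ for the Teichm\"uller lift of $\chi$. It is a free direct summand. Its reduction $M/pM$ is the $\chi$-eigenspace of $h^*$ on $H^2_{\rm dR}(X)$, and contains a non-zero regular 2-form $\omega$.

We call an irreducible factor of $P_g$ \emph{leading} if it has the form $\Phi_{mp^i}$ with $i\ge0$. Each leading factor $\Phi_{mp^i}$ contributes $\Phi_{p^i}$ to the characteristic polynomial of $u^*$ on $M$, and the other factors contribute nothing. In particular a leading factor exists. We call $g$ \emph{simple} if $\chi\neq1$ and there is only one leading factor, counted with multiplicity.

\begin{proposition}\label{rigid} If $g$ is simple, then $R$ is finite and flat over $W$. It is generated as a $W$-algebra by the multiplier $\eps(u)$ of $u$ on the universal deformation.
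\end{proposition}

\begin{proof} Let $\Phi_{mp^i}$ be the leading factor. With $x$ acting as $u^*$, the module $M$ is torsion free of rank one over the discrete valuation ring $W[x]/(\Phi_{p^i})$. Hence
$$M/pM\cong k[x]/(x-1)^{\phi(p^i)}.$$
The $u^*$-invariant vectors of $M/pM$ therefore form a line, which must be $k\omega$.

Consider a deformation $X'$ of the pair over $k[\delta]$, $\delta^2=0$, with class $\xi\in H^1(X,T_X)$. Suppose that $u$ has multiplier 1 on $X'$. We claim that $\xi=0$. Crystalline cohomology, for the trivial divided powers on $(\delta)$, gives a $g$-equivariant isomorphism
$$H^2_{\rm dR}(X'/k[\delta])\cong H^2_{\rm dR}(X)\otimes_kk[\delta].$$
A 2-form lifting $\omega$ corresponds to $\omega+\delta\eta$, where $\eta\in F^1H^2_{\rm dR}(X)$. The image of $\eta$ in $H^1(X,\Omega^1_X)$ is, up to sign, the contraction of $\omega$ with $\xi$. (This is the description of the Gauss--Manin connection by the Kodaira--Spencer class; see \cite[\S2]{De}.) The multiplier of $h$ on $X'$ is an $n$-th root of unity, so it equals $\chi$. Thus $h^*\eta=\chi\eta$, and by assumption $u^*\eta=\eta$. It follows that $\eta\in k\omega$, and so $\xi=0$.

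The claim says that $\eps(u)-1$ spans the cotangent space of $R/pR$. Since $\eps(u)^q=1$, the complete local ring $R$ is a quotient of $W[x]/(x^q-1)$ via $x\mapsto\eps(u)$. In particular $R/pR$ is Artinian. So the 20 equations in \eqref{R}, together with $p$, form a system of parameters of the 21-dimensional regular local ring $A$. They are then a regular sequence, and $p$ is not a zero divisor in $R$.
\end{proof}

\begin{lemma}\label{Wlift} Assume that $p$ is odd, that $m>2$, and that every leading factor equals $\Phi_m$. Then the pair lifts to a pair over $W$ on which $u$ is symplectic.
\end{lemma}

\begin{proof} For odd $p$, the formal lifts of $X$ to $W$ correspond to the isotropic rank one summands of $H^2_{\rm crys}(X/W)$ that lift $k\omega$. An automorphism extends to a lift exactly when it preserves the summand (\cite{Og}, \cite[\S2 and Lemma 3.1]{J}). Here $M$ is isotropic because $\chi^2\ne1$, and $g^*$ is a scalar on $M$ because $u^*|M=1$. So any lift of $\omega$ to $M$ gives a lift of the pair, which is projective by Lemma \ref{tamelift}. The multiplier of $u$ is a $p$-power root of unity in $W$, hence is 1.
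\end{proof}

\section{Invariant genus one fibrations}

Two characteristic polynomials have to be excluded by geometry. We use the following standard facts; for (a) see \cite[Chapters 2 and 8]{Hu} and \cite{RS}.
\begin{enumerate}
\item[(a)] Let $E\in\NS(X)$ be primitive and isotropic. The orbit of $\pm E$ under the Weyl group contains exactly one nef class, which is therefore fixed by every automorphism fixing $E$. It is the fibre class of a fibration $X\to{\bf P}^1$ that is elliptic, or possibly quasi-elliptic if $p=2,3$.
\item[(b)] Over an algebraically closed field, an automorphism of a smooth curve of genus one is a translation, or has a fixed point and order $2,3,4$ or $6$. The automorphism group of a cuspidal cubic is $\mathbb{G}_a\rtimes\mathbb{G}_m$, and the stabilizer of a smooth point is $\mathbb{G}_m$.
\item[(c)] The group ${\rm PGL}_2(k)$ has no element of order $p^2$. An element of order $p$ commutes with no non-trivial element of order prime to $p$.
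\item[(d)] If $\sigma$ is tame and $e(\sigma)<0$, then $X^\sigma$ contains a curve of genus $>1$. So $\sigma$ acts trivially on the base of any genus one fibration that it preserves.
\end{enumerate}

\begin{lemma}\label{40} Let $p=2$ or $5$. There is no pair of order $40$ such that $g^8$ is symplectic and
$$P_g=\Phi_{40}\Phi_8\Phi_1\Phi_j,\qquad j\in\{1,2\}.$$
\end{lemma}

\begin{proof} Suppose there is one. After spreading out and specializing, we may assume $k=\overline{\bbF}_p$. Put $s=g^8$, $\tau=g^5$, $w=\tau^2$ and $v=\tau^4$. The space $H^v$ has dimension 2, and $g^2$ acts trivially on it.

We first construct a fibration. Choose a finite field of definition for the pair and for an invariant ample class. Frobenius acts on the Tate twist $H^v(1)$ as an isometry fixing that class, so its square is the identity. By the Tate conjecture for K3 surfaces \cite{MP,KMP,IIK}, the lattice $\Lambda=\NS(X)^v$ has rank 2. On the orthogonal complement of $H^v$ we have $w^{2*}=-1$. This complement is thus an orthogonal sum of planes $\langle x,w^*x\rangle$, and its determinant is a square. The determinant of $H$ is $-1$ modulo squares, since $X$ lifts to characteristic 0. So $-\det\Lambda$ is a square in $\bbQ_l$ for all $l\neq p$, hence in $\bbQ$, and $\Lambda$ is isotropic. By (a) there is a $g^2$-invariant genus one fibration $\psi$ with fibre class $E\in\Lambda$.

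The involution $v$ acts trivially on the base. This follows from (c) if $p=2$, and from (d) and $e(v)=-16$ if $p=5$. The sum of a $v$-orbit of fibre components lies in $\Lambda\cap E^\perp=\bbZ E$. Hence every fibre has at most two components.

We claim that, if $\psi$ is elliptic, no power $\gamma\neq1$ of $g$ acts as a translation of the generic fibre. There are at most 12 reducible fibres, since $X$ has Euler number 24. So the fibre components span a subspace $H_0\subset H$ of dimension at most 13. The quotient $H/H_0$ embeds in $H^2(\psi^{-1}(B),\bbQ_l)$, where $B$ is a non-empty affine open set over which $\psi$ is smooth. By the Leray spectral sequence, a translation of finite order acts trivially on this group. Then $\gamma^*-1$ would have rank at most 13, whereas the factor $\Phi_{40}$ forces rank at least 16. This proves the claim.

Next, $s$ acts non-trivially on the base. Otherwise, by (b) and the claim, $\psi$ would be quasi-elliptic. Then $p=2$ and $s$ would fix the curve of cusps pointwise, contrary to Proposition \ref{sym}. By (c), every power of $\tau$ that preserves $\psi$ now acts trivially on the base. So $w$ acts on the generic fibre with order 4, and $\psi$ is elliptic by (b). Moreover $\tau$ does not preserve $\psi$, since an automorphism of order 8 of the generic fibre would be a translation.

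Thus $\tau$ interchanges $\psi$ with a second fibration $\psi'$, of fibre class $E'\in\Lambda$, and $w$ acts trivially on both bases. The morphism $(\psi,\psi'):X\to{\bf P}^1\times{\bf P}^1$ has degree $E.E'$ and factors through $X/\langle w\rangle$. Hence $4\mid E.E'$.

Since $w$ is not a translation, its fixed scheme on the generic fibre of $\psi$ has length $\deg(1-w)=2$. The closure of this scheme gives a class in $\Lambda$ of degree 2 on $E$. So $\Lambda$ has a basis $E,Z$ with $a=E.Z\in\{1,2\}$. Put $Z^2=2c$. Then
$$E'=\frac{aZ-cE}{\gcd(a,c)},\qquad E.E'=\frac{a^2}{\gcd(a,c)}.$$
Hence $a=2$ and $c$ is odd. The class $\Delta=(E'-E)/2$ is then integral, with $\Delta^2=-2$ and $\tau^*\Delta=-\Delta$. This is impossible, because $\Delta$ or $-\Delta$ is effective.
\end{proof}

\begin{lemma}\label{60} Let $p=2$ or $3$. There is no pair of order $60$ such that $g^{12}$ is symplectic, $\NS(X)^g\cong U$ and
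$$P_g=\Phi_{60}\Phi_{12}\Phi_1^2.$$
\end{lemma}

\begin{proof} Suppose there is one. By (a) there is a $g$-invariant genus one fibration. As $U$ is unimodular, some invariant class has degree 1 on the generic fibre, and this class determines a $g$-invariant section. The automorphism $g^{12}$ has finitely many fixed points, so it acts non-trivially on this section, hence on the base. By (c), $u$ acts trivially on the base. By (b), no automorphism of order 12 of the generic fibre fixes the section. So $g^5$ acts non-trivially on the base.

If $p=2$, then $e(g^{20})=-6$, and $g^{20}$ acts trivially on the base by (d). Since $u$ and $g^{20}$ generate $\langle g^5\rangle$, this is a contradiction.

Let $p=3$. Since $e(g^{30})=-16$, the involution $g^{30}$ acts trivially on the base. Hence $h$ acts on the base with order 10, say $h^*t=\zeta t$ with $\zeta=\zeta_{10}$. The generic fibre has the automorphism $u$ of order 3 fixing the origin, so it is elliptic with $j$-invariant 0. Its minimal Weierstrass equation has the form
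$$y^2=x^3-a(t)^2x+b(t),\qquad u^*x=x+a(t),$$
with $a\neq0$, $\deg a\le4$ and $\deg b\le12$. As $h$ is tame, we can add a polynomial to $x$ so that $h^*x=\alpha x$ and $h^*y=\beta y$, where $\alpha,\beta\in k$ and $\beta^2=\alpha^3$.

The relation $hu=uh$ gives $a(\zeta t)=\alpha a(t)$. So $a=ct^i$ and $\alpha=\zeta^i$ for some $0\le i\le4$. Since $h^{10}\neq1$, we have $\beta^{10}=(-1)^i\neq1$, so $i\in\{1,3\}$. Then $b(\zeta t)=\zeta^{3i}b(t)$ forces $b=c't^{3i}$. The substitution $x=t^ix_1$, $y=t^{(3i-1)/2}y_1$ gives
$$y_1^2=t(x_1^3-c^2x_1+c').$$
So $X$ is rational, a contradiction.
\end{proof}

\section{The Complex Case and the Tame Case}

\begin{lemma}\label{pure} Let $N\in\Sigma\setminus\{40,60\}$ and $p\ge0$. Then $m=n$.
\end{lemma}

\begin{proof} Otherwise a power $s$ of $h$ of prime order $r$ is symplectic, and $r\in\{2,3,5\}$ by Proposition \ref{sym}. In the notation of Lemma \ref{perm}, $r^{b-1}$ divides $24/(r+1)$, and every eigenvalue of $v^*$ has degree at most $24/(r+1)$ over $\bbQ$.

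The first condition excludes $r=5$ (where $N=25,50$) and $(r,N)=(3,54)$. The second excludes $r=3$ for $N=33,48,66$, since some eigenvalue of $v^*$ then has order divisible by 11 or 16. It also excludes $r=2$ for $N=44,50,54,66$, since some eigenvalue then has order divisible by 11, 25 or 27.

There remains $(r,N)=(2,48)$. The tame automorphism $\tau=g^3$ has order 16, so it is not symplectic, while $\tau^8$ is. Applying Lemma \ref{tamelift} to $\tau$, we may assume that $(X,\tau)$ is complex. The anti-invariant lattice of $\tau^8$ is $E_8(-2)$ \cite[Chapter 15]{Hu}, and $\tau$ acts on it with order 16. But the Weyl group of $E_8$, which is its full isometry group, has no element of order 16.
\end{proof}

\begin{proposition}\label{complex} Let $p=0$. There is exactly one $(X,\langle g\rangle)$ of order $N$, up to isomorphism, if and only if $N\in\Sigma$. For $N\in\Sigma\setminus\{60\}$ the automorphism is purely non-symplectic, so $(X,g)$ is determined by its multiplier. For $N=60$ we have $m=12$, $\NS(X)^g\cong U$ and $P_g=\Phi_{60}\Phi_{12}\Phi_1^2$.
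\end{proposition}

\begin{proof} By the Lefschetz principle we may take $k=\bbC$. The possible orders are those with $\phi(N)\le20$ \cite{K}. By \cite[Corollary 1.3]{BH}, the number of deformation classes of purely non-symplectic actions is 1 for $N\in\Sigma\setminus\{60\}$, and is at least 2 for every possible order $N\geq 2$ outside $\Sigma$. For $N\in\Sigma$ we have $\phi(N)\ge12$, so these actions are rigid and a deformation class is a single isomorphism class. An automorphism of order $N\in\Sigma\setminus\{60\}$ is always purely non-symplectic, by Lemma \ref{pure} if $N\neq40$ and by \cite{K40} if $N=40$.

For $N=60$ the only action is $(X_{60},\langle g_{60}\rangle)$, by \cite{K60}. Its multiplier is $\zeta_{60}^5$. The fibre and the zero section span a copy of $U$ fixed by $g_{60}$. All fibres are irreducible, and $g_{60}^{10}$ acts on them by complex multiplication of order 6. So its eigenvalues on $U^\perp$ have order 6, and those of $g_{60}$ have order 12 or 60. Proposition \ref{sym}, applied to $g_{60}^{12}$, gives the multiplicities.
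\end{proof}

\begin{proposition}\label{tame} If $N\in\Sigma$, $p>0$ and $p\nmid N$, then $g$ is simple.
\end{proposition}

\begin{proof} We have $\chi\neq1$ because $N>8$. So the pair lifts to $W$ by Lemma \ref{tamelift}, and the lift has the same $m$ and $P_g$. Now apply Proposition \ref{complex}. If $N\ne60$, then $m=N$ and $2\phi(N)>22$. If $N=60$, the only leading factor is $\Phi_{12}$, and it occurs once.
\end{proof}

\section{The Wild Case}

Throughout this section $N\in\Sigma$ and $p\mid N$. The goal is the following result.

\begin{proposition}\label{wild} A pair of order $N$ exists over $k$ if and only if $p\nmid D_N$. For every such pair, $g$ is simple.
\end{proposition}

By Proposition \ref{orders} we may discard the cases with $p\ge5$ and $p\mid D_N$, among them $(N,p)=(60,5)$. Proposition \ref{wild} then follows from Lemmas \ref{no1}--\ref{examples} below.

\begin{lemma}\label{factor} If $p$ is odd and $m>2$, then $\Phi_{mp^i}$ divides $P_g$ for some $i>0$.
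\end{lemma}

\begin{proof} Otherwise Lemma \ref{Wlift} gives a pair of order $N$ in characteristic 0 with a symplectic power of order $p$. Since $(N,p)\ne(60,5)$, this contradicts Proposition \ref{complex}.
\end{proof}

\begin{lemma}\label{no1} The cases $(N,p)=(54,3),\,(48,2),\,(40,2)$ do not occur.
\end{lemma}

\begin{proof} Here $h$ has order $2$, $3$, $5$ respectively, and $p^3\mid q$. Suppose first that $h$ is not symplectic. Let $Y$ be the minimal resolution of $X/\langle h\rangle$. As $h$ is tame, $H^1(Y,\calO_Y)=0$.

We show that $H^0(Y,2K_Y)=0$. If $n=3$ or 5, a bicanonical form on $Y$ would pull back to an $h$-invariant multiple of $\omega^{\otimes2}$, whereas $\chi^2\neq1$. If $n=2$, then $\Phi_{27}$ or $\Phi_{54}$ divides $P_g$, so $h^*$ is a scalar on an 18-dimensional subspace of $H$. Thus $e(h)\ne0$, and $X^h$ is a non-empty curve. The class $K_Y$ pulls back to $-X^h$, so again there is no bicanonical form.

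By Castelnuovo's criterion $Y$ is rational. Since $\langle u\rangle$ acts faithfully on $Y$, this contradicts Proposition \ref{cremona}.

So $h$ is symplectic, and $N=40$ by Lemma \ref{pure}. Apply Lemma \ref{perm} with $s=h$ and $v=u$. Some eigenvalue of $u^*$ has order 8, and it cannot occur on a permutation representation of degree 4. So $u^*$ has characteristic polynomial $\Phi_8$ on $C$, and $\Phi_8$ occurs once on $H^s$. Hence $P_g=\Phi_{40}\Phi_8\Phi_1\Phi_j$ with $j\in\{1,2\}$, contrary to Lemma \ref{40}.
\end{proof}

\begin{lemma}\label{no2} The cases $(N,p)=(60,3),\,(60,2)$ do not occur.
\end{lemma}

\begin{proof} It suffices to show that $g$ is simple. Indeed, the pair then lifts to characteristic 0 by Proposition \ref{rigid} and Lemma \ref{tamelift}. By Proposition \ref{complex} and specialization, $g^{12}$ is symplectic, $P_g=\Phi_{60}\Phi_{12}\Phi_1^2$ and $\NS(X)^g\cong U$. This contradicts Lemma \ref{60}.

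\medskip
Let $p=3$. By Proposition \ref{sym} we have $m\in\{4,5,10,20\}$, and $\Phi_{3m}$ divides $P_g$ by Lemma \ref{factor}.

If $m=20$, the quotient $P_g/\Phi_{60}$ has degree $6<\phi(20)$, so $g$ is simple.

If $m=4$, then $s=g^{12}$ is symplectic. The factor $\Phi_1$ and all leading factors occur on the 6-dimensional space $H^s$. As $\Phi_{12}\Phi_1$ has degree 5, $g$ is simple.

If $m=5$ or 10, then $g^{30}$ is symplectic. In Lemma \ref{perm} with $r=2$, some eigenvalue of $v^*$ has order 15. It cannot occur on $\Pi$, which comes from 8 points. Nor can it occur on $C$, where the characteristic polynomial is the square of a quartic. So this case is impossible.

\medskip
Let $p=2$. Then $m\in\{3,5,15\}$. Suppose that there are at least two leading factors. Recall that some root of $P_g$ has order divisible by 4.

If $m=3$, apply Lemma \ref{perm} with $r=5$. The 6-dimensional space $H^s$ carries $\Phi_1$ and two leading factors. So it carries no eigenvalue of order divisible by 4. By Lemma \ref{perm}(2) neither does $C$, a contradiction.

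If $m=5$, apply Lemma \ref{perm} with $r=3$. On $H^s$, at least 8 eigenvalues of $v^*$ have order divisible by 5. So each of the 6-dimensional spaces $\Pi$ and $C$ carries a factor $\Phi_5$ or $\Phi_{10}$. Thus $v$ acts on $X^s$ as a 5-cycle, with characteristic polynomial $\Phi_5\Phi_1^2$ on $\Pi$. The remaining factor on $C$ must then be $\Phi_4$. So the eigenvalue 1 has multiplicity 2 on $\Pi\oplus C$ and does not occur on $H^s$. This contradicts $\Phi_1\mid P_g$.

If $m=15$, the two leading factors are among $\Phi_{15}$ and $\Phi_{30}$. The remaining factor of $P_g$ has degree 6, and is divisible by $\Phi_1$ and by $\Phi_4$ or $\Phi_{12}$. So none of its roots has order divisible by 5. Hence $s=g^{12}$ is non-symplectic of order 5 with $\dim H^s=6$. The involution $v=u^2$ acts non-trivially on $H^s$ and trivially on its orthogonal complement. Therefore
$$e(sv)<e(s).$$
Lift $(X,s)$ to $W$ by Lemma \ref{tamelift}. The fixed scheme is smooth and proper over $W$, so the complex classification \cite[Table 1 and \S5]{AST} describes $X^s$. It consists of at most one curve, three isolated points of one local type, and one isolated point of another type. As $u$ has order 4 and preserves the types, $v$ maps every component of $X^s$ to itself. The alternating trace of $v^*$ on each component is then at least its Euler number. Proposition \ref{trace} gives $e(sv)\ge e(s)$, a contradiction.
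\end{proof}

\begin{lemma}\label{simple} If $p\nmid D_N$, then $g$ is simple.
\end{lemma}

\begin{proof} Except for $(N,p)=(40,5)$, we have $m=n$ by Lemma \ref{pure}.

Let $p=2$. For $N=50,54,66$ every leading factor has degree at least 18, so there is only one. For $N=44$, two leading factors would both be among $\Phi_{11}$ and $\Phi_{22}$. The other two roots of $P_g$ would be $1$ and $\pm1$, and $g$ would have order dividing 22.

Let $(N,p)$ be one of $(33,3)$, $(33,11)$, $(66,3)$, $(66,11)$, $(48,3)$. By Lemma \ref{factor}, $\Phi_N\Phi_1$ divides $P_g$. Since $\phi(N)+1+\phi(n)>22$, there is no second leading factor.

Finally let $(N,p)=(40,5)$. Suppose that $s=h^4$ is symplectic, and apply Lemma \ref{perm} with $r=2$ and $v=u$. The characteristic polynomial of $u^*$ on $C$ is the fourth power of a quadratic polynomial, so $u^*$ is trivial on $C$. Hence $u$ acts on the 8 points of $X^s$ as a 5-cycle, and exactly four roots of $P_g$ have order divisible by 5. The automorphism $h$ commutes with this cycle and has order 8, so it fixes its five points. By Proposition \ref{sym}, $h^2$ is not symplectic. Thus $m=4$, and $\Phi_{20}\mid P_g$ by Lemma \ref{factor}, a contradiction.

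Therefore $m=8$, and $\Phi_{40}\mid P_g$ by Lemma \ref{factor}. A second leading factor would be $\Phi_8$, which Lemma \ref{40} excludes.
\end{proof}

\begin{lemma}\label{examples} The equation \eqref{Y66} defines a pair of order $66$ over the localization of $\bbZ[\zeta_{66}]$ at each prime dividing $66$. A pair of order $N$ exists over $k$ whenever $p\nmid D_N$.
\end{lemma}

\begin{proof} Regard \eqref{Y66} as a Weierstrass model over ${\bf P}^1$, with $x$ and $y$ of weights 4 and 6. In characteristic $2$, $3$, $11$, the partial derivative with respect to $y$, $x$, $t$ respectively is a non-zero constant. Near $t'=1/t=0$ the equation reads $y^2=x^3+t'$ modulo $t'^2$. So the special fibre is a smooth K3 surface, and the model is smooth over the local ring. The automorphism acts on the three coordinates with orders 3, 2 and 11 in every fibre. This settles $N=66$, and $N=33$ by squaring.

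The case $(40,5)$ is contained in Proposition \ref{orders}. For the other four cases take the following surfaces and automorphisms, where $\zeta=\zeta_n$ (cf.\ \cite[\S3]{K} and \cite[Example 7.4]{Ma}):
$$\begin{array}{lll}
(44,2):& y^2+y=x^3+t^{11},& (x+1,\ y+x+\zeta_3,\ \zeta t);\\
(48,3):& y^2=x^3-t^6x+t,& (\zeta^6(x+t^3),\ \zeta y,\ \zeta^2t);\\
(54,2):& y^2+t^5y=x^3+t,& (\zeta x,\ \zeta^{15}(y+t^5),\ \zeta^3t);\\
(50,2):& w^2+x^3w=xy^5+yz^5,& (x,\ \zeta^{15}y,\ \zeta^2z,\ w+x^3).
\end{array}$$
The first Weierstrass model is smooth, and so is the sextic in ${\bf P}(1,1,1,3)$ on the last line. The second and third models have one singular point, over $t=\infty$, of type $D_4$ and $A_2$ respectively. Their minimal resolutions are K3 surfaces.
\end{proof}

\section{Over an arbitrary base}

Throughout this section $N\in\Sigma$.

\begin{proposition}\label{ring} Let $(X,g)$ be a pair of order $N$ over an algebraically closed field of characteristic $p>0$. Then $x\mapsto\eps(u)$ induces an isomorphism
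$$W[x]/(\Phi_q)\cong R.$$
If $N\neq60$, the multiplier of $g$ on the universal deformation is a primitive $N$-th root of unity.
\end{proposition}

\begin{proof} By Propositions \ref{tame} and \ref{wild}, $g$ is simple, and $q=1$ if $N=60$. By Proposition \ref{rigid}, $R$ is a flat quotient of $W[x]/(x^q-1)$. So it embeds in $R[1/p]$, which is a product of fields of characteristic 0. By Lemma \ref{tamelift} we have a pair of order $N$ over each of these fields. Proposition \ref{complex} now gives the last assertion, and also $\Phi_q(\eps(u))=0$. Finally, $W[x]/(\Phi_q)$ is a discrete valuation ring, so it has no proper non-zero quotient that is flat over $W$.
\end{proof}

\begin{proposition}\label{field} Let $(X,g)$ and $(X',g')$ be pairs of order $N$ over an algebraically closed field $k$. If $N\neq60$ and $\eps(g)=\eps(g')$, they are isomorphic. If $N=60$, they are isomorphic after $g'$ is replaced by a suitable generator of $\langle g'\rangle$.
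\end{proposition}

\begin{proof} By Proposition \ref{complex} we may assume $p>0$. By Proposition \ref{ring}, the universal deformations are projective pairs over the same ring $W[x]/(\Phi_q)$, with the same multiplier if $N\ne60$. By Proposition \ref{complex}, their generic fibres become isomorphic over a finite extension, after a change of generator if $N=60$. The ring of integers of this extension is a discrete valuation ring with residue field $k$.

The special fibres are not ruled. So, by the theorem of Matsusaka and Mumford \cite[Theorem 1]{MM}, the birational map between the two models restricts to a birational map $X\dashrightarrow X'$. This map carries $g$ to $g'$. It is an isomorphism because K3 surfaces are minimal.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{main2}.}

Part (1) follows from Proposition \ref{wild}, applied to the geometric fibres.

For the assertions on multipliers and uniqueness, a limit argument allows us to assume that $S$ is of finite type over $\bbZ$. Take a closed point of $S$, and let $k=\overline{\bbF}_p$ be an algebraic closure of its residue field. Let $\widehat{\calO}$ be the completed strict henselization of $S$ at this point. A pair $(X,g)$ over $S$ determines a $W$-algebra homomorphism $R\to\widehat{\calO}$, where $R$ is the deformation ring of its fibre over $k$. If $N\ne60$, Proposition \ref{ring} gives $\Phi_N(\eps(g))=0$ in $\widehat{\calO}$. This holds at every closed point, hence on $S$.

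Let $N\neq 60$ and let $(X',g')$ be a second pair with the same multiplier. The isomorphisms $(X,g)\to(X',g')$ form an algebraic space $I$, locally of finite type over $S$. By Proposition \ref{field}, $I$ has a $k$-point $\varphi$ over our point. Identify the two fibres by $\varphi$. The two pairs then give two homomorphisms $R\to\widehat{\calO}$. These agree on $\eps(u)$, which is a power of $\eps(g)$, so they are equal by Proposition \ref{ring}. Hence $\varphi$ extends over every Artinian local $\widehat{\calO}$-algebra with residue field $k$. The extension is unique, as K3 surfaces have no non-zero vector fields. So $I\to S$ is \'etale at $\varphi$.

This applies to all closed points of $I$ and of $S$. Therefore $I\to S$ is \'etale and surjective, which is the uniqueness in (2). For $N=60$ we have $R=W$, and no condition on the multipliers is needed. After the \'etale base change that adjoins $\zeta_{60}$, we apply the same argument near each closed point to $X_{60}$ and a suitable generator of $\langle g_{60}\rangle$. This proves (3).

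It remains to prove the existence in (2), for which we may take $S=\Spec\bbZ[\zeta_N,1/D_N]$. Keep the notation $k$, $\widehat{\calO}$. By Propositions \ref{orders} and \ref{wild} there is a pair of order $N$ over $k$, and its multiplier has order $n$ by Proposition \ref{ring}. After a change of generator, the multiplier is the image of $\zeta_N$. Proposition \ref{ring} then identifies $R$ with $\widehat{\calO}$, in such a way that the universal deformation has multiplier $\zeta_N$. By Artin approximation \cite{Ar}, a pair with multiplier $\zeta_N$ exists over an \'etale neighbourhood of the point. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main1}.}

Since $D_{66}=1$, only the automorphism group remains to be determined. We may again take $S$ of finite type over $\bbZ$. We have just seen that $\Aut_S(X,g)$ is \'etale over $S$, so $\bbZ/66\to\Aut_S(X,g)$ is an open immersion. It suffices to show that it is surjective on $\overline{\bbF}_p$-points for all $p$.

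By the same \'etaleness, an automorphism of a pair over $\overline{\bbF}_p$ extends to its universal deformation. So it is enough to know that $\Aut(X_{66})=\langle g_{66}\rangle$ over $\bbC$. There the N\'eron--Severi lattice is $U$ \cite{Ko}, so there is only one elliptic fibration and one section. Thus $\Aut(X_{66})$ acts trivially on $U$, and hence faithfully on the 2-forms. It is then cyclic of some order $a$ with $66\mid a$ and $\phi(a)\le20$ \cite[Chapter 15]{Hu}. So $a=66$. \qed

\section{Over rings of integers}

Let $K=\bbQ(\zeta_{66})$ and $\eps=\eps(g_{66})$. By Theorem \ref{main1}, a number field that carries a pair of order 66 contains $K$. After a change of generator, we may assume that all pairs in this section have multiplier $\eps$. Over a field $F\supset K$ with absolute Galois group $G_F$, they are then the twists of $(X_{66},g_{66})$ by the continuous characters $G_F\to\bbZ/66$.

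For each finite place $v$ of $K$, choose a character $\theta_v:G_{K_v}\to\bbZ/66$ whose twist extends to a pair over $\calO_v$. For $v\nmid66$ we take $\theta_v=0$. For $v\mid66$ such a character exists by Lemma \ref{examples}. With the local reciprocity maps, define
$$\Theta=\sum_v\theta_v\circ{\rm rec}_v:\ \prod_v\calO_v^\times\to\bbZ/66.$$

\begin{lemma}\label{twist} Let $L/K$ be finite. The twist by $\theta:G_L\to\bbZ/66$ extends to a pair over $\calO_L$ if and only if $\theta-\theta_v$ is unramified at $w$, for every finite place $w$ of $L$ and the place $v$ below it.
\end{lemma}

\begin{proof} By Theorem \ref{main1}, two pairs over $\calO_w$ differ by a $\bbZ/66$-torsor over $\calO_w$, that is, by an unramified character. So the condition says that the twist extends over every $\calO_w$.

Assume this. Choose an \'etale cover $T\to\Spec\calO_L$ and a pair $Y$ over $T$. Over the generic points of $T$, the torsor of isomorphisms between $Y$ and the twist is unramified everywhere, so it extends to $T$. Twisting $Y$ by it extends the given twist over $T$. The descent datum extends over the normal scheme $T\times_{\calO_L}T$, because the schemes of isomorphisms are finite \'etale. Hence the extension descends to $\calO_L$.
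\end{proof}

\begin{lemma}\label{unit} For $\eta\in\calO_K^\times$, the element $\Theta(\eta)$ has the same order as the root of unity $\eta/\bar\eta$.
\end{lemma}

\begin{proof} Choose a prime $l\equiv1\pmod{66}$ and an embedding $\iota:K\to\bbQ_l$, and put $z=\iota(\eps)$. The $z$-eigenspace of $g_{66}^*$ on $H^2_{\rm et}(X_{66,\overline K},\bbQ_l(1))$ is a line. Let $\rho:G_K\to\bbQ_l^\times$ be the character by which $G_K$ acts on it. With a suitable sign convention, twisting the pair by $\theta$ multiplies $\rho$ by $z^\theta$. Hence $\rho z^{\theta_v}$ is unramified at every $v\nmid l$.

For $v\mid l$ we have $K_v=\bbQ_l$, and $X_{66}$ has good reduction. By the crystalline comparison theorem \cite{Fa}, $\rho$ is crystalline at $v$. So on inertia it is a power of the cyclotomic character. The exponent is determined by the position of the $z$-eigenline in the Hodge filtration of $H^2_{\rm dR}(X_{66}/K_v)$. This line is $F^2$ when $\eps=z$ in $K_v$. It is not contained in $F^1$ when $\eps=z^{-1}$ in $K_v$. At the other places it contributes to $F^1/F^2$. The exponent is therefore $\pm1$ at the place of $\iota$, is $\mp1$ at the conjugate place, and is 0 at the other places over $l$.

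As $K$ has no real place, global reciprocity gives $\prod_v\rho({\rm rec}_v\eta)=1$, the product being over the finite places. This reads
$$z^{\Theta(\eta)}=\iota(\eta/\bar\eta)^{\pm1},$$
which proves the lemma.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{main3}.}

We may assume $K\subset L$. Let $J_L$ be the id\`ele group and $U_L$ the subgroup of unit id\`eles, including the archimedean factors. By Lemma \ref{twist} and class field theory, a pair exists over $\calO_L$ if and only if the character $\Theta\circ{\rm N}_{L/K}$ of $U_L$ extends to a continuous homomorphism $J_L/L^\times\to\bbZ/66$. This is the case exactly when the character vanishes on $U_L\cap L^\times J_L^{66}$.

An element of this intersection has the form $xy^{-66}$, where $y\in J_L$ and $x\in L^\times$ generates the 66th power of a fractional ideal. Every such $x$ occurs. Since $K$ has class number one \cite[Theorem 11.1]{Wa}, we can write ${\rm N}_{L/K}(x)=\eta b^{66}$ with $\eta\in\calO_K^\times$ and $b\in K^\times$. Then $b/{\rm N}_{L/K}(y)$ is a unit id\`ele, so
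$$\Theta\big({\rm N}_{L/K}(xy^{-66})\big)=\Theta(\eta).$$
By Lemma \ref{unit} this is zero if and only if $\eta$ is real. This proves the criterion.

Now take $x=1-\zeta_{33}$, which is a unit of $K$. Its norm is $x^{[L:K]}$, and $x/\bar x=-\zeta_{33}$ has order 66. So the criterion forces $66\mid[L:K]$. As $[K:\bbQ]=20$, this means $1320\mid[L:\bbQ]$.

Finally, for each $v\mid66$, the $\bbZ/66$-torsor given by $\theta_v$ is the spectrum of an \'etale $K_v$-algebra $B_v$ of degree 66. By weak approximation and Krasner's lemma, there is a field $L$ of degree 66 over $K$ with $L\otimes_KK_v\cong B_v$ for all $v\mid66$. (To obtain a field, impose an Eisenstein condition at one further place.) Every $\theta_v$ becomes trivial on the completions of $L$. By Lemma \ref{twist} with $\theta=0$, the pair $(X_{66},g_{66})$ extends over $\calO_L$, and $[L:\bbQ]=1320$. \qed

\end{document}
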